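\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{ssect}[subsection]{}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{vari}[subsection]{Variant}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_l}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dbc}{D^b_c}
\newcommand{\RHom}{R\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}

\title{On the stability of integral $l$-adic sheaves,\\ without alterations}
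\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zheng's theorems on integral $l$-adic sheaves over a local field, for the six operations and for nearby cycles, with all the divisibility bounds. One global-to-local argument replaces alterations, cohomological descent and the computations on semistable pairs.
\end{abstract}

\section{Introduction}\label{S1}

Let $K$ be a \emph{local field}, by which we mean the fraction field of an excellent henselian discrete valuation ring $R$ with finite residue field. Let $p$ be the residue characteristic and $l\ne p$ a prime. The letter $k$ will denote either such a field or a finite field of characteristic $p$.

Let $x$ be a closed point of a scheme $X$ of finite type over $k$. If $k$ is finite, let $q_x=\#\kappa(x)$ and let $\Phi_x\in\Gal(\kappa(\bar x)/\kappa(x))$ be the geometric Frobenius. If $k$ is local, let $q_x$ be the order of the residue field of the local field $\kappa(x)$, and let $\Phi_x$ be any lift of the geometric Frobenius of that residue field. The choice of lift affects the eigenvalues of $\Phi_x$ on an $l$-adic representation only through roots of unity \cite[1.7.4]{WeilII}. A $\Qlb$-sheaf $\cF$ on $X$ is \emph{integral} when, for every $x$, the eigenvalues of $\Phi_x$ on $\cF_{\bar x}$ are algebraic integers.

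That $Rf_!$ preserves integrality is due to Deligne for finite $k$ \cite[XXI 5.2.2]{SGA7} and to Deligne and Esnault for local $k$ \cite[0.2]{DE}. For finite $k$, Deligne treated $Rf_*$ assuming resolution of singularities \cite[XXI 5.6]{SGA7}, and Zheng removed that assumption by means of de Jong's alterations \cite[5.1]{Z05}. In \cite{Z}, Zheng settled the case of all six operations and of nearby cycles over a local field, with bounds on the divisibility of the eigenvalues. He uses alterations and proper hypercoverings to reach tame sheaves on the complement of a normal crossings divisor, and then analyses the nearby cycles of a strictly semistable pair. We know of no other proof; recent applications such as \cite{LZ} rely on this one.

Our purpose is to prove the main results of \cite{Z}, namely its Theorems 2.4 to 2.8 and 5.3, more simply. They carry the same numbers here. The only integrality result we assume is that of Deligne and Deligne--Esnault on $Rf_!$, which is also the starting point of \cite{Z}. (Over a local field its proof uses the semistable reduction of curves.)

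The idea is as follows. Suppose that the nearby cycles of some integral sheaf are not integral. Among the counterexamples of bounded dimension, take one for which the closure of the bad points has the largest dimension $e$, and project this locus onto $\A^e$. After compactification, maximality forces a general fibre to contain only finitely many bad points. The cohomology of that fibre is a stalk of nearby cycles at a general point of $\A^e$, which is easily seen to be integral. Finitely many bad points cannot go undetected by cohomology, and we have a contradiction. The same argument handles $Rf_*$.

Detecting a defect of finite support by global cohomology is Deligne's device \cite[Th.\ finitude]{SGA4d}; see \cite[\S4]{HS} for a recent use. His induction for nearby cycles passes to a trait whose residue field is a function field, where integrality has no meaning. The maximal counterexample lets us keep the base fixed. This step, Proposition \ref{key}, is what we believe to be new. The lemma on curves (\ref{line}) is a version of \cite[XXI 5.3]{SGA7} and \cite[3.5, 3.6]{Z}, and the final d\'evissages follow \cite[\S4]{Z}; we prove them in full.

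The statements on the six operations are in \S\ref{S2}. The global-to-local argument occupies \S\ref{S3}. It is applied to the six operations in \S\ref{S4} and to nearby cycles in \S\ref{S5}. We do not treat the complements in \cite{Z}, such as the finer bounds for tame sheaves or the extension to stacks.

\section{Integrality and the six operations}\label{S2}

In this section schemes are of finite type over $k$ and not necessarily separated. We write $\Dbc(X)$ for $\Dbc(X,\Qlb)$ and use the formalism of \cite{Ek}. The functor $D_X$ is $\RHom(-,Ra_X^!\Qlb)$, where $a_X\colon X\to\Spec k$; for non-separated $X$ the complex $Ra_X^!\Qlb$ is obtained by gluing \cite[3.2.4]{BBD}. We put $d_X=\dim X$. For $f\colon X\to Y$, we let $d_r$ be the largest dimension of a fibre over a closed point.

\begin{defn}
Let $r\in\Z$. A sheaf $\cF$ is \emph{$r$-integral} (resp.\ \emph{$r$-inverse integral}) if $\alpha/q_x^r$ (resp.\ $q_x^r/\alpha$) is an algebraic integer for each closed point $x$ and each eigenvalue $\alpha$ of $\Phi_x$ on $\cF_{\bar x}$. Given $\epsilon\colon\Z\to\Z$, a complex $A\in\Dbc(X)$ is \emph{$\epsilon$-integral} (resp.\ \emph{$\epsilon$-inverse integral}) if each $\cH^iA$ is $\epsilon(i)$-integral (resp.\ $\epsilon(i)$-inverse integral). The prefix $0$ is omitted, and $I$ denotes the function $i\mapsto i$.
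\end{defn}

The assertions of \cite{Z} come in parallel pairs. The following terminology lets us state and prove both members of a pair at once.

\begin{defn}\label{good}
For $m\in\Z$, the words \emph{$m$-good} and \emph{$m$-cogood} have one of the following two meanings.
\[
\begin{array}{l|l|l}
 & m\text{-good} & m\text{-cogood}\\ \hline
\text{first case} & (-m)\text{-integral} & m\text{-inverse integral}\\
\text{second case} & (I+m)\text{-inverse integral} & (I-m)\text{-integral}
\end{array}
\]
For $m=0$ we say \emph{good} and \emph{cogood}. Every statement containing these words is asserted in each of the two cases.
\end{defn}

\begin{ssect}\label{formal}
The following properties come directly from the definitions.

(i) Each class is stable under extensions, direct summands, inverse images and extension by zero. Membership is a condition at each closed point, and may be checked after a finite extension of $k$.

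(ii) Each class grows with $m$ and is a Tate twist of the corresponding class for $m=0$. So a stability statement for $m=0$ yields one for every $m$.

(iii) If $A\to B\to C\to$ is a distinguished triangle with $B$ and $C$ good, then $A$ is good. In the second case this holds because $\cH^{i-1}C$ is $(i-1)$-inverse integral, hence $i$-inverse integral. (This property is also singled out in \cite[\S2]{LZ}.)

(iv) If $A$ and $B$ are good, then $A\otimes B$ is good and $A(m)[2m]$ is $m$-good. On $\Spec k$, duality exchanges $m$-good and $m$-cogood complexes.
\end{ssect}

\begin{theo}\label{t!}
Let $f\colon X\to Y$ be separated, $y$ a closed point of $Y$, $n=\dim f^{-1}(y)$, and $\cF$ a sheaf on $X$.

\textup{(i)} If $\cF$ is integral, $(Rf_!\cF)_y$ is integral and $(I-n)$-integral.

\textup{(ii)} If $\cF$ is inverse integral, $(Rf_!\cF)_y$ is $I$-inverse integral and $n$-inverse integral.

Consequently $Rf_!$ preserves good complexes and takes cogood complexes to $d_r$-cogood ones.
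\end{theo}

Part (i) is the theorem of Deligne and Deligne--Esnault recalled in \S\ref{S1}. As in \cite{Z}, we take it as known.

\begin{theo}\label{t*}
Let $f\colon X\to Y$ be any morphism and $A\in\Dbc(X)$.

\textup{(i)} If $A$ is good, $Rf_*A$ is good.

\textup{(ii)} If $A$ is cogood, $Rf_*A$ is $d_X$-cogood.
\end{theo}

\begin{theo}\label{tup}
Let $f\colon X\to Y$ be separated and $A\in\Dbc(Y)$.

\textup{(i)} If $A$ is good, $Rf^!A$ is $d_r$-good.

\textup{(ii)} If $A$ is cogood, $Rf^!A$ is $d_Y$-cogood.
\end{theo}

\begin{theo}\label{tD}
Let $A\in\Dbc(X)$.

\textup{(i)} If $A$ is good, $D_XA$ is cogood.

\textup{(ii)} If $A$ is cogood, $D_XA$ is $d_X$-good.

\textup{(iii)} If $\cF$ is an inverse integral sheaf, $\cH^a(D_X\cF)$ is $(a+1)$-integral for $a\le-1$.
\end{theo}

\begin{theo}\label{tHom}
Let $A,B\in\Dbc(X)$.

\textup{(i)} If $A$ is cogood and $B$ is good, $\RHom(A,B)$ is good.

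\textup{(ii)} If $A$ is good and $B$ is cogood, $\RHom(A,B)$ is $d_X$-cogood.
\end{theo}

\begin{remark}
Read in both cases of \ref{good}, each theorem gives the four assertions displayed in the theorem of \cite{Z} with the same number. In the arXiv text of \cite{Z}, the first variable of (2.8.4) is printed as inverse integral. It should be integral, as it is in the proof given there and in \ref{tHom}(ii); the printed form fails for $A=\Qlb(1)$, $B=\Qlb$ on a point.
\end{remark}

\section{From global to local}\label{S3}

\begin{ssect}\label{setting}
Let $(T,s)$ be either $\A^1_k$ with its origin or $\Spec R$ with its closed point. Put $T^\circ=T-s$. For $X$ of finite type over $T$, put $X^\circ=X\times_TT^\circ$. Both $X^\circ$ and $X_s$ are of finite type over a finite or local field, so goodness makes sense on each.

By a \emph{specialization} over $T$ we mean a family of functors
\[\psi_X\colon\Dbc(X^\circ)\to\Dbc(X_s)\]
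that commutes with restriction to open subschemes and with direct image by proper $T$-morphisms. (The name is borrowed from Ayoub \cite{Ay}, whose notion is stronger.)
\end{ssect}

\begin{prop}\label{key}
Let $\psi$ be a specialization over $T$ and $n$ an integer. Assume the following.

\textup{(a)} Direct images by proper morphisms of $T^\circ$-schemes of finite type preserve good complexes.

\textup{(b)} $Rf_*$ preserves good complexes for every morphism $f$ of $\kappa(s)$-schemes of finite type whose source has dimension $\le n$.

\textup{(c)} For every $e\ge0$ and every good complex $B$ on $\A^e_{T^\circ}$, the complex $\psi B$ is good on a dense open subset of $\A^e_s$.

Then $\psi_X$ preserves good complexes whenever the generic fibre of $X\to T$ has dimension $\le n$.
\end{prop}

\begin{proof}
Since $\psi$ commutes with direct image by closed immersions, we may replace $X$ by the closure of $X^\circ$. So we consider the pairs $(X,A)$ in which $X^\circ$ is dense in $X$, the generic fibre of $X$ has dimension $\le n$, and $A\in\Dbc(X^\circ)$ is good. For such a pair $\dim X_s\le n$, because every reduced irreducible component of $X$ that meets $X_s$ is flat over $T$.

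Call a closed point of $X_s$ \emph{bad} if $\psi_XA$ is not good there. Let $Z(X,A)\subset X_s$ be the closure of the set of bad points. Its formation commutes with restriction to open subschemes. Suppose that it is nonempty for some pair, and choose a pair for which $Z=Z(X,A)$ has the largest possible dimension $e\le n$. We may take $X$ affine.

By Noether normalization there is a finite surjection $Z\to\A^e_s$. Lift its coordinates to functions on $X$; this gives $X\to\A^e_T$. Factor this map as a dense open immersion $X\subset\bar X$ followed by a proper morphism
\[g\colon\bar X\to\A^e_T,\]
and let $\bar A$ be the extension of $A$ by zero to $\bar X^\circ$. Then $(\bar X,\bar A)$ is again one of our pairs. By maximality, $\bar Z=Z(\bar X,\bar A)$ has dimension $\le e$, so its fibres over a dense open subset $V\subset\A^e_s$ are finite. By (a) and (c), we can shrink $V$ so that
\[Rg_{s*}\psi_{\bar X}\bar A\simeq\psi\,Rg^\circ_*\bar A\]
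is good on $V$. The bad points are dense in $Z$, and $Z$ maps onto $\A^e_s$. Hence there is a bad point $x$ whose image $y$ lies in $V$.

Let $h\colon W\to y$ be the fibre of $g$ at $y$, and put $L=(\psi_{\bar X}\bar A)|W$. By proper base change, $Rh_*L$ is good. Let $u\colon U\to W$ be the complement of the finite set $\bar Z\cap W$, so that $u^*L$ is good. Form the distinguished triangle
\[N\to L\to Ru_*u^*L\to.\]
Since $\dim U\le n$, assumption (b) shows that $Ru_*u^*L$ and $R(hu)_*u^*L$ are good. Applying $Rh_*$ to the triangle and using \ref{formal}(iii), we find that $Rh_*N$ is good. But $N$ has finite support, so $N_x$ is a direct summand of the pullback of $Rh_*N$ to $x$. Thus $N_x$ is good. By the triangle, $L_x$ is good, which contradicts the choice of $x$.
\end{proof}

For $T=\A^1_k$, we shall check condition (c) by means of the next lemma.

\begin{lemm}\label{line}
Let $j\colon\Gm\to\A^1$ be the inclusion over $k$. If $A\in\Dbc(\Gm)$ is good, so is $(Rj_*A)_0$.
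\end{lemm}

\begin{proof}
Let $G$ be the decomposition group at $0$ and $G_0$ its inertia subgroup, so that $G/G_0=\Gal(\bar k/k)$. If $\cF$ is a sheaf on $\Gm$ with geometric generic stalk $V$, the cohomology of $(Rj_*\cF)_0$ is $V^{G_0}$ in degree $0$ and $V_{G_0}(-1)$ in degree $1$. By truncation and twisting, it suffices to prove this: if $\cF$ is lisse and integral (resp.\ inverse integral) on a dense open $U\subset\Gm$, then $V^{G_0}$ and $V_{G_0}$ are integral (resp.\ inverse integral). Duality exchanges invariants with coinvariants, so we may assume $\cF$ integral.

Let $u\colon U\to\PP^1$ be the inclusion. There is an exact sequence
\[H^0(U_{\bar k},\cF)\to H^0(\PP^1_{\bar k},u_*\cF/u_!\cF)\to H^1_c(U_{\bar k},\cF),\]
and $V^{G_0}$ is a direct summand of its middle term. The left term is integral, because after a finite extension of $k$ it embeds in the stalk at a rational point of $U$. The right term is integral by \ref{t!}(i). Hence $V^{G_0}$ is integral.

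The kernel of the tame character $G_0\to\Z_l(1)$ has order prime to $l$, so it acts on $V$ through a finite quotient. Within its invariants, let $V'$ be the generalized eigenspace for the eigenvalue $1$ of a generator of $\Z_l(1)$. Then $V'$ is stable under $G$, and has the same $G_0$-invariants and $G_0$-coinvariants as $V$. The logarithm of the action of $\Z_l(1)$ is a nilpotent $G$-equivariant map $N\colon V'\to V'(-1)$ with kernel $V^{G_0}$. For $a\ge0$, the map $N^a$ embeds $\Ker N^{a+1}/\Ker N^a$ in $V^{G_0}(-a)$, which is integral. The quotient $V_{G_0}$ of $V'$ is a successive extension of quotients of these spaces, so it is integral too.
\end{proof}

\begin{coro}\label{gen1}
Let $T=\A^1_k$. For $X$ over $T$, let $j\colon X^\circ\to X$ be the inclusion and put $\psi_XA=(Rj_*A)|X_s$. Then $\psi$ is a specialization satisfying \textup{\ref{key}(c)}.
\end{coro}

\begin{proof}
It is a specialization by proper base change. Regard $j\colon\A^e\times\Gm\to\A^e\times\A^1$ as a morphism of $\A^e_k$-schemes. Deligne's generic base change theorem \cite[Th.\ finitude, 1.9]{SGA4d} gives a dense open $V\subset\A^e_k$ over which the formation of $Rj_*B$ commutes with every base change. (The theorem is stated for torsion coefficients. The $l$-adic version follows by applying it to the reduction of a lattice, reduction being conservative.) For a closed point $a\in V$, we therefore have
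\[(\psi B)_a=\bigl(Rj_{a*}(B|a\times\Gm)\bigr)_0,\]
and this is good by \ref{line} over $\kappa(a)$.
\end{proof}

\section{Proof of \ref{t!} to \ref{tHom}}\label{S4}

\begin{prop}\label{push}
Fix one of the two cases of \textup{\ref{good}}. If direct images by proper morphisms of $k$-schemes of finite type preserve good complexes, then so do all direct images $Rf_*$.
\end{prop}

\begin{proof}
Let $f\colon X\to Y$ and let $A$ be good on $X$. We use induction on $d=\dim X$, starting from $X=\emptyset$. We may assume $Y$ affine. By the Mayer--Vietoris triangle and \ref{formal}(iii), we may assume $X$ separated, and then affine.

Embed $X$ as a closed subscheme of $\A^N_Y=\{t_0\ne0\}\subset\PP^N_Y$, and let $u\colon X\to\bar X$ be its inclusion in its closure. As $\bar X\to Y$ is proper, it suffices to show that $Ru_*A$ is good at the points of $\bar X-X$. Such a point lies in a chart $X'=\bar X\cap\{t_i\ne0\}$ with $i\ge1$. View $X'$ as a scheme over $T=\A^1_k$ through $t_0/t_i$. Then $X'^\circ=X\cap X'$, the generic fibre has dimension $\le d-1$, and
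\[(Ru_*A)|X'_s=\psi_{X'}(A|X'^\circ)\]
with $\psi$ as in \ref{gen1}. Now apply \ref{key} with $n=d-1$. Condition (a) is our assumption, (b) is the induction hypothesis, and (c) is \ref{gen1}.
\end{proof}

\begin{ssect}\label{strata}
A finite radicial extension of $k$ changes neither \'etale topologies nor integrality. After such an extension, any scheme $X$ has a finite stratification by smooth connected affine subschemes $u\colon U\to X$ on which a given complex has lisse cohomology sheaves. For any stratification, every $A\in\Dbc(X)$ is a successive extension of the complexes $u_!u^*A$, and also of the complexes $Ru_*Ru^!A$.
\end{ssect}

\begin{proof}[Proof of \ref{t!} and \ref{t*}\textup{(i)}]
By \ref{t!}(i) and \ref{push}, $Rf_*$ preserves integral complexes. This is the first case of \ref{t*}(i).

To prove \ref{t!}(ii), we may assume that $Y=\Spec k$. By \ref{strata}, we may also assume that $X$ is smooth, affine and connected of dimension $d\le n$, and that $\cF$ is lisse. Poincar\'e duality gives
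\[H^i_c(X_{\bar k},\cF)\simeq H^{2d-i}(X_{\bar k},\cF^\vee)^\vee(-d).\]
Since $\cF^\vee$ is integral, this group is $d$-inverse integral by the previous paragraph. It vanishes for $i<d$ by Artin's theorem \cite[XIV 3.2]{SGA4}. So it is always $\min(i,n)$-inverse integral, as required.

The last assertion of \ref{t!} follows from the spectral sequence $R^af_!\cH^bA\Rightarrow R^{a+b}f_!A$. We can now apply \ref{push} in the second case, which completes the proof of \ref{t*}(i).
\end{proof}

\begin{ssect}\label{imm}
Let $i$ be a closed immersion with open complement $j$. From the triangle
\[Ri^!A\to i^*A\to i^*Rj_*j^*A\to\]
together with \ref{t*}(i) and \ref{formal}(iii), we see that $Ri^!$ preserves good complexes. Hence so does $Ru^!$ for every immersion $u$.
\end{ssect}

\begin{proof}[Proof of \ref{tD}\textup{(i)} and \textup{(iii)}]
For a closed point $i\colon x\to X$, the stalk $(D_XA)_x$ is dual to $Ri^!A$. So (i) follows from \ref{imm} and \ref{formal}(iv). For $b\ge1$, the triangle in \ref{imm} exhibits $R^bi^!\cF$ as a quotient of $i^*R^{b-1}j_*j^*\cF$. The latter is $(b-1)$-inverse integral by the second case of \ref{t*}(i). Taking duals, with $a=-b$, gives (iii).
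\end{proof}

\begin{proof}[Proof of \ref{tHom}\textup{(i)}]
By \ref{strata} we may assume that $A=u_!M$, where $u$ is an immersion and $M$ is cogood with lisse cohomology sheaves. Then $M^\vee=\RHom(M,\Qlb)$ is good, and
\[\RHom(u_!M,B)\simeq Ru_*(M^\vee\otimes Ru^!B).\]
This is good by \ref{imm}, \ref{formal}(iv) and \ref{t*}(i).
\end{proof}

\begin{proof}[Proof of \ref{tup}\textup{(i)}]
Stratify $Y$ as in \ref{strata} so that $D_YA$ has lisse cohomology on each stratum $u\colon U\to Y$. Then $M=Ru^!A=D_Uu^*D_YA$ has lisse cohomology, and it is good by \ref{imm}. Stratify each $f^{-1}(U)$ in turn by smooth connected subschemes $v\colon V\to X$, and let $g\colon V\to U$ be the induced map. The complex $Rf^!A$ is a successive extension of the complexes $Rv_*Rg^!M$. As $U$ and $V$ are smooth,
\[Rg^!M\simeq D_Vg^*D_UM\simeq g^*M(\delta)[2\delta],\qquad\delta=\dim V-\dim U\le d_r.\]
This is $d_r$-good by \ref{formal}(iv) and (ii). We conclude by \ref{t*}(i).
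\end{proof}

\begin{proof}[Proof of \ref{tD}\textup{(ii)}]
The assertion is local, so we may assume $X$ separated. Then $Ra_X^!\Qlb$ is $d_X$-good by \ref{tup}(i), and \ref{tHom}(i) applies.
\end{proof}

\begin{proof}[Proof of \ref{t*}\textup{(ii)}, \ref{tup}\textup{(ii)} and \ref{tHom}\textup{(ii)}]
By \ref{tD}, duality takes a cogood complex on $X$ to a $d_X$-good one, and an $m$-good complex to an $m$-cogood one. So \ref{tup}(ii) and \ref{tHom}(ii) follow from
\[Rf^!A\simeq D_Xf^*D_YA,\qquad\RHom(A,B)\simeq D_X(A\otimes D_XB).\]
For \ref{t*}(ii), stratify $X$ by affine subschemes $u\colon U\to X$. Each $fu$ is separated, and $Rf_*A$ is a successive extension of the complexes
\[R(fu)_*Ru^!A\simeq D_Y\,R(fu)_!\,u^*D_XA.\]
These are $d_X$-cogood, because $R(fu)_!$ preserves $d_X$-good complexes by \ref{t!}.
\end{proof}

\section{Nearby cycles and a variant}\label{S5}

\begin{ssect}\label{topos}
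Let $S=\Spec R$, with generic point $\eta$ and closed point $s$. Let $k_0=\kappa(s)$, let $\pi$ be a uniformizer, and let $\bar K$ be a separable closure of $K$. For $X$ of finite type over $S$, we have the functor of nearby cycles
\[R\Psi_X\colon\Dbc(X_\eta)\to\Dbc(X_s\times_s\eta).\]
Its values are constructible \cite[Th.\ finitude, 3.2]{SGA4d}. It commutes with restriction to open subschemes and with proper direct images \cite[XIII 2.1.7]{SGA7}.

The stalk of a sheaf on $X_s\times_s\eta$ at a closed point $x\in X_s$ is a representation of $\Gal(\bar K/K_x)$, where $K_x/K$ is the unramified extension with residue field $\kappa(x)$. The notions of \S\ref{S2} are defined on $X_s\times_s\eta$ by means of Frobenius lifts in these groups.
\end{ssect}

\begin{ssect}\label{sigma}
Choose a continuous section $\sigma$ of $\Gal(\bar K/K)\to\Gal(\bar k_0/k_0)$. Restricting the Galois action along $\sigma$ gives functors
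\[\sigma^*\colon\Dbc(X_s\times_s\eta)\to\Dbc(X_s),\]
which commute with restriction to open subschemes and with proper direct images. A complex $L$ is good at $x$ if and only if $\sigma^*L$ is, since $\sigma$ supplies a Frobenius lift at $x$. Thus $\psi_X=\sigma^*R\Psi_X$ is a specialization over $T=S$, and it detects the goodness of nearby cycles.
\end{ssect}

\begin{theo}\label{tPsi}
For every scheme $X$ of finite type over $S$, the functor $R\Psi_X$ takes integral complexes to integral complexes, and $I$-inverse integral complexes to $I$-inverse integral complexes.
\end{theo}

The only point left to check is condition (c) of \ref{key}. Part (i) of the proof below is a standard computation; compare \cite[Th.\ finitude, \S3]{SGA4d}.

\begin{lemm}\label{gen2}
If $B\in\Dbc(\A^e_\eta)$ is good, then $R\Psi B$ is good on a dense open subset of $\A^e_s$.
\end{lemm}

\begin{proof}
Choose a nonzero polynomial $h\in K[t_1,\dots,t_e]$ such that the cohomology sheaves of $B$ are lisse where $h\ne0$. Scale $h$ so that it has coefficients in $R$ and nonzero reduction. Then $Y=\A^e_S[1/h]$ is smooth over $S$, and $Y_s$ is dense in $\A^e_s$. It suffices to prove two facts about a lisse sheaf $\cF$ on $Y_\eta$:

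(i) for $i>0$, the sheaf $R^i\Psi\cF$ vanishes on a dense open subset of $Y_s$;

(ii) if $\cF$ is $r$-integral (resp.\ $r$-inverse integral), so is $R^0\Psi\cF$.

\noindent Indeed, (i) gives $R^i\Psi B=R^0\Psi\,\cH^iB$ for all $i$ on a dense open subset, and (ii) then shows that $R\Psi B$ is good there.

For (i), by constructibility it is enough to consider the generic point of $Y_s$. The strict henselization $\cO$ of $Y$ at this point is a discrete valuation ring with uniformizer $\pi$. The stalk of $R\Psi\cF$ there is the cohomology of the spectrum of $E=\cO\otimes_{R^{\mathrm{sh}}}\bar K$. Every finite separable extension of $R^{\mathrm{sh}}[1/\pi]$ is defined by an Eisenstein polynomial, and such a polynomial remains Eisenstein over $\cO$. So $E$ is a field, algebraic over $\cO[1/\pi]$. It contains the $m$-th roots of $\pi$ for all $m$ prime to $p$, hence the maximal tame extension of $\cO[1/\pi]$. Its absolute Galois group is therefore a pro-$p$ group. Such a group has no higher cohomology with coefficients in a finite $l$-group, and (i) follows by passing to the limit over the reductions of a lattice in $\cF$.

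For (ii), let $y$ be a closed point of $Y_s$. Its Milnor fibre
\[M=Y_{(\bar y)}\times_{\Spec R^{\mathrm{sh}}}\Spec\bar K\]
is connected, by the local acyclicity of smooth morphisms \cite[XV 2.1]{SGA4}. Lift $y$ to a point $z$ of $Y$ with values in the ring of integers of $K_y$. This defines a $\bar K$-point $\bar z$ of $M$, compatibly with the action of $\Gal(\bar K/K_y)$. As $\cF$ is lisse on the connected scheme $M$, evaluation at $\bar z$ is an equivariant injection
\[(R^0\Psi\cF)_{\bar y}=H^0(M,\cF)\hookrightarrow\cF_{\bar z}.\]
The right-hand side is the stalk of $\cF$ at a $K_y$-point of $Y_\eta$, and the residue field of $K_y$ is $\kappa(y)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of \ref{tPsi}]
Apply \ref{key} to the specialization of \ref{sigma}, with $n=\dim X_\eta$. Condition (a) is \ref{t!} over $K$, condition (b) is \ref{t*}(i) over $k_0$, and condition (c) is \ref{gen2}.
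\end{proof}

\begin{vari}
Let $P$ be a set of primes, and replace the algebraic integers throughout by the elements of $\Qlb$ integral over $\Z[1/t:t\in P]$. Theorem \ref{t!}(i) is proved in this generality in \cite[XXI 5.2.2]{SGA7} and \cite[0.2]{DE}, and the properties in \ref{formal} still hold. The proofs above therefore give \ref{t!} to \ref{tHom} and \ref{tPsi} for this notion as well.
\end{vari}

\end{document}
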